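# Asynchronous SGD under arbitrary delays: convergence is governed by the pending step size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Mertikopoulos, Bambos, Glynn and Ye proved that asynchronous SGD converges when the delays grow polynomially and the step sizes are tuned to that growth. We remove the assumption on the delays. We replace it by a condition on the *load* $\ell_n$, the total step size of the gradients still being computed at time $n$.

For unconstrained $L$-smooth nonconvex problems, $\limsup L\ell_n<1/2$ suffices, and no constant above $1$ does. In particular, unmodified constant-step asynchronous SGD with $K$ workers has complexity $O(\sigma^2/\varepsilon^2+K/\varepsilon)$, with no bound on delays or gradients. The best previous bound had $\sqrt{K\tau_{\max}}$ in place of $K$. For the constrained variationally coherent problems of Zhou et al., $\ell_n\to0$ suffices, and no positive bound on $\limsup L\ell_n$ does.

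## 1. Setting and previous results

Let $\mathcal X\subseteq\mathbb R^d$ be nonempty, closed and convex, with Euclidean projection $\Pi$. Let $f$ have an $L$-Lipschitz gradient on $\mathcal X$, with $L>0$ and $f^*=\inf_{\mathcal X}f>-\infty$. Write $\mathcal X^*$ for the set of minimizers. We study the algorithm of [1]:

$$X_n=\Pi Y_n,\qquad Y_{n+1}=Y_n-\alpha_n\big(\nabla f(X_{s(n)})+\xi_n\big),\qquad n\ge0. \tag{1}$$

The point $Y_0$ and the steps $\alpha_n>0$ are deterministic, and $\sum\alpha_n=\infty$. The indices $s(n)\in\{0,\dots,n\}$ may be random. The noise $(\xi_n)$ is a martingale difference sequence with $\mathbb E|\xi_n|^2\le\sigma^2$, as it is in [1]. Put $\Delta=f(X_0)-f^*$ and $b=\nabla f\circ\Pi$. The map $b$ is $L$-Lipschitz.

The problem is *variationally coherent* (VC) if $\mathcal X^*\neq\emptyset$ and $\langle\nabla f(x),x-p\rangle\ge0$ for all $x\in\mathcal X$ and $p\in\mathcal X^*$, with equality only if $x\in\mathcal X^*$. Define

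$$F(p,y)=\tfrac12|p-y|^2-\tfrac12|\Pi y-y|^2,\qquad E(y)=\min_{p\in\mathcal X^*}F(p,y).$$

The function $E$ is half the energy of [1]. *Reciprocity* is the condition

$$\operatorname{dist}(\Pi y_k,\mathcal X^*)\to0\ \Longrightarrow\ E(y_k)\to0. \tag{R}$$

This is Assumption 4 of [1]. The implication is printed in reverse there, but the surrounding text makes clear that (R) is meant.

**Asymptotic results.** Let $d_n$ be the delay of a gradient requested at time $n$. Zhou et al. [1] assume one of four regimes:

- bounded delays, with $\sum\alpha_n^2<\infty$;
- $d_n=O(n^p)$ for some $p<1$, with $\alpha_n\propto1/n$;
- $d_n=O(n)$, with $\alpha_n\propto1/(n\log n)$;
- $d_n=O(n^q)$, with $\alpha_n\propto1/(n\log n\log\log n)$.

Their Theorem 1 gives $\mathbb E|\nabla f(X_n)|^2\to0$ when $\mathcal X=\mathbb R^d$ and the gradient is bounded. Their main result, Theorem 3, gives $X_n\to\mathcal X^*$ almost surely for VC problems on compact sets satisfying (R).

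Later work controls the step size accumulated during each delay, $W_n=\sum_{k=s(n)}^n\alpha_k$. Redder, Ramaswamy and Karl [2] prove almost sure convergence without bounded gradients. They assume a stability condition at infinity and delay conditions that force $W_n\to0$. Wu et al. [3] treat methods with exact gradients and adapt the steps to the observed delays, so that $LW_n\le h<1$ for every applied update. Ren et al. [4] use delay-adaptive steps for VC problems. Zheng, Javidi and Touri [5] obtain rates with prescribed steps under a scaled-delay condition.

**Rates.** Suppose there are $K$ workers and the largest delay is $\tau_{\max}$. The best bounds I know for (1) with a constant step are those of Koloskova, Stich and Jaggi [6]. Suppressing $L$ and $\Delta$, an average squared gradient norm of $\varepsilon$ is reached after

$$O\Big(\frac{\sigma^2}{\varepsilon^2}+\frac{\sqrt{K\tau_{\max}}}{\varepsilon}\Big)\quad\text{steps, or}\quad O\Big(\frac{\sigma^2}{\varepsilon^2}+\frac{KG}{\varepsilon^{3/2}}+\frac K\varepsilon\Big)\quad\text{steps if }|\nabla f|\le G.$$

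Without bounded gradients, $\tau_{\max}$ has been removed by changing the algorithm: by discarding gradients [7], by adapting steps to delays [6, 8], or by clipping [9]. The lower bound of [10] in terms of $\tau_{\max}$ uses $\tau_{\max}+1$ workers, so it does not exclude a bound in terms of $K$ alone.

## 2. New results

Call update $m$ *pending at time $n$* if $s(m)\le n\le m$. The **load** is

$$\ell_n=\sum_{m:\ s(m)\le n\le m}\alpha_m .$$

We have $\alpha_n\le\ell_n\le\alpha_n+\ell_{n+1}$. Hence $\bar\ell=\sup_n\ell_n$ is finite whenever $\limsup\ell_n$ is.

If $m$ is pending at time $n$, then $[n,m]\subseteq[s(m),m]$. It follows that $\ell_n\le\sup_{m\ge n}W_m$. There is no converse: an update delayed for arbitrarily long adds only its own step size to the load.

**Theorem 1 (unconstrained, nonconvex).** Let $\mathcal X=\mathbb R^d$.

(a) Suppose that almost surely $L\ell_n\le\lambda$ for all $n$, for a constant $\lambda<1/2$. Put $\kappa=1-2\lambda$. Then for every $N$, with an absolute constant $C$,

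$$\sum_{n<N}\alpha_n\,\mathbb E|\nabla f(X_n)|^2\le C\Big(\frac\Delta\kappa+\frac{L\sigma^2}{\kappa^2}\sum_{n<N}\alpha_n^2\Big).$$

(b) Suppose $\sum\alpha_n^2<\infty$ and $\limsup L\ell_n<1/2$ almost surely. Then almost surely $f(X_n)$ converges and $\nabla f(X_n)\to0$. If moreover $\ell_n\le c_n$ for deterministic real numbers with $\limsup Lc_n<1/2$, then $\mathbb E|\nabla f(X_n)|^2\to0$.

With $K$ workers, at most $K$ updates are pending at any time. A constant step $\alpha$ therefore gives $\ell_n\le K\alpha$, and part (a) yields the following.

**Corollary.** Take $K$ workers, arbitrary delays, $\Delta>0$, and the constant step $\alpha=\min\{1/(4LK),\sqrt{\Delta/(L\sigma^2N)}\}$. Then

$$\frac1N\sum_{n<N}\mathbb E|\nabla f(X_n)|^2=O\Big(\frac{KL\Delta}N+\sigma\sqrt{\frac{L\Delta}N}\Big).$$

This is the rate of synchronous minibatch SGD with batch size $K$, which is itself one of the admissible schedules. See the discussion of tightness in [6].

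**Theorem 2 (constrained, variationally coherent).** Let $\mathcal X$ be compact and the problem VC. Suppose $\sum\alpha_n^2<\infty$ and $\ell_n\to0$ almost surely. Suppose also that either

1. (R) holds, or
2. $\sum\alpha_n\ell_n^2<\infty$ almost surely.

Then $\operatorname{dist}(X_n,\mathcal X^*)\to0$ almost surely.

**Theorem 3 (sharpness).** Fix $L>0$ and any steps with $\alpha_n\to0$ and $\sum\alpha_n=\infty$. Let $\xi_n=0$.

(a) Let $\lambda>1$, $\mathcal X=\mathbb R$, $f(x)=Lx^2/2$ and $X_0=1$. There is a schedule $s$ with $\limsup L\ell_n\le\lambda$ for which $X_n$ is unbounded.

(b) Let $\lambda>0$. There is an $L$-smooth VC problem on a compact convex subset of $\mathbb R^3$, satisfying (R), with the following property. For some $Y_0$ and some schedule with $\limsup L\ell_n\le\lambda$, we have $\operatorname{dist}(X_n,\mathcal X^*)=\sqrt2$ for all large $n$.

So let $(c_n)$ be a nonincreasing positive sequence and let $\sum\alpha_n^2<\infty$. The condition "$\ell_n\le c_n$ for large $n$" guarantees convergence on the whole constrained problem class of [1] **if and only if** $c_n\to0$, even when $L$ is fixed.

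The unconstrained case is different. If $f$ is coercive and VC on $\mathbb R^d$, Theorem 1(b) gives bounded iterates whose limit points are critical, and hence optimal, at a positive load.

**Consequences.** In each of the following cases, $\ell_n$ has a deterministic bound tending to zero and $\sum\alpha_n\ell_n^2<\infty$.

- **The four regimes of [1].** An update pending at time $n$ has index at most $n+\max_{k\le n}d_k$. Bounded delays give $\sum\ell_n^2<\infty$. The other regimes give $\ell_n=O(n^{p-1})$, $O(1/\log n)$ and $O(1/\log\log n)$, respectively. Thus Theorem 1 of [1] holds without bounded gradients and also almost surely, and Theorem 3 of [1] holds without reciprocity.
- **Finitely many workers and arbitrary delays.** Every nonincreasing step sequence with $\sum\alpha_n=\infty$ and $\sum\alpha_n^2<\infty$ works, since $\ell_n\le K\alpha_n$.
- **Unboundedly many workers and arbitrary delays.** Suppose each iterate is read at most $K$ times, as in both architectures of [1]. Then at most $K(n+1)$ updates are pending at time $n$, and $\alpha_n\propto1/(n\log n)$ gives $\ell_n=O(1/\log n)$.

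The main new step is Lemma 5. It measures staleness through the map $g\mapsto|g|g$. A gradient is then charged only for the variation of this quantity while it is pending, with no factor for the length of its delay.

## 3. Reduction to a deterministic recursion

The load depends on the future of the schedule. We therefore absorb the noise once and then argue path by path.

**Lemma 4.** Suppose $\bar\ell<\infty$ almost surely and $\sum\alpha_n^2\mathbb E|\xi_n|^2<\infty$. There are random vectors $q_n,e_n$ and a random variable $S\ge0$ with $\mathbb ES\le4\sum\alpha_n^2\mathbb E|\xi_n|^2$ such that $z_n=Y_n+q_n$ satisfies

$$z_0=Y_0,\qquad z_{n+1}=z_n-\alpha_n\big(b(z_{s(n)})+e_n\big). \tag{2}$$

Almost surely, $|q_n|\le2\sqrt S$, $|e_n|\le3L\sqrt S$, and

$$L^2\sum\alpha_n|q_n|^2\le4L(1+L\bar\ell)S,\qquad D:=\sum\alpha_n|e_n|^2\le10L(1+L\bar\ell)S. \tag{3}$$

Also $q_n\to0$ and $\sup\{|e_m|:s(m)\ge n\}\to0$ almost surely.

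*Proof.* Split the indices into consecutive blocks $B_j$, closing each block as soon as its mass $a_j=\sum_{n\in B_j}\alpha_n$ reaches $1/L$. Put

$$R_j=\max_{n\in B_j}\Big|\sum_{k\in B_j,\,k\le n}\alpha_k\xi_k\Big|,\qquad S=\sum_jR_j^2 .$$

Doob's $L^2$ inequality gives the bound on $\mathbb ES$. In particular $R_j\to0$ almost surely.

For $n\in B_j$, define

$$\bar\xi_n=\frac1{a_j}\sum_{k\in B_j}\alpha_k\xi_k,\qquad q_n=\sum_{k<n}\alpha_k(\xi_k-\bar\xi_k).$$

Then $|\bar\xi_n|\le R_j/a_j\le LR_j$. Complete blocks contribute zero to $q_n$, so $|q_n|\le2R_j$. Equation (2) holds with $e_n=\bar\xi_n+b(Y_{s(n)})-b(z_{s(n)})$, and

$$|e_n|\le|\bar\xi_n|+L|q_{s(n)}|.$$

This proves the uniform bounds and the two limits.

The first bound in (3) follows from $a_j\le1/L+\bar\ell$. For the second, let $k$ be the last index of $B_j$. An update $m$ with $s(m)\in B_j$ either lies in $B_j\setminus\{k\}$ or is pending at time $k$. These updates therefore have total step size at most $1/L+\bar\ell$. Hence

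$$D\le2\sum_j\frac{R_j^2}{a_j}+8L^2\Big(\frac1L+\bar\ell\Big)S\le10L(1+L\bar\ell)S.\qquad\blacksquare$$

## 4. Proof of Theorem 1

Here $\mathcal X=\mathbb R^d$ and $b=\nabla f$. Put $t_n=\sum_{k<n}\alpha_k$. Let $z(t)$ be piecewise linear with $z(t_n)=z_n$, and let $g(t)=\nabla f(z(t))$. For $t\in[t_n,t_{n+1})$, set

$$\pi(t)=t_{s(n)},\qquad w(t)=g(\pi(t)),\qquad e(t)=e_n,\qquad\ell(t)=\ell_n .$$

The function $g$ is locally Lipschitz. Almost everywhere, $\dot z=-(w+e)$ and $|\dot g|\le L|\dot z|$.

**Lemma 5.** Let (2) hold, with $\bar\ell<\infty$ and $L\ell_n\le\lambda<1/2$ for $n\ge n_0$. Put $\kappa=1-2\lambda$ and $H=2L\bar\ell\int_0^{t_{n_0}}|g||\dot z|\,dt$. Then

$$A:=\int_0^\infty\max(|g|,|w|)^2\,dt\le\frac{4(\Delta+2H)}\kappa+\frac{16D}{\kappa^2}.$$

*Proof.* Let $J(v)=|v|v$ and $\rho=|J(g)-J(w)|$. Expanding the square gives

$$\rho^2=\big(|g|^2-|w|^2\big)^2+2|g||w|\big(|g||w|-\langle g,w\rangle\big).$$

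Since $0\le|g||w|-\langle g,w\rangle\le2|g||w|$, the second term is at least $(|g||w|-\langle g,w\rangle)^2$. Also $\max(|g|,|w|)^2-|g||w|\le\big||g|^2-|w|^2\big|$. Therefore

$$\langle g,w\rangle\ge|g||w|-\rho,\qquad\max(|g|,|w|)^2\le|g||w|+\rho. \tag{4}$$

Fix $T<\infty$, and put

$$P=\int_0^T|g||w|,\qquad Q=\int_0^T|g||e|,\qquad A_T=\int_0^T\max(|g|,|w|)^2 .$$

The map $J$ is $C^1$, and its derivative at $v$ has norm $2|v|$. Thus

$$\rho(t)\le2L\int_{\pi(t)}^t|g(u)||\dot z(u)|\,du .$$

For $u\in(t_n,t_{n+1})$, the set $\{t:\pi(t)\le u\le t\}$ is covered by the intervals $[t_m,t_{m+1})$ with $m$ pending at time $n$. Its measure is therefore at most $\ell(u)$. By Tonelli's theorem,

$$\int_0^T\rho\le2L\int_0^T\ell\,|g||\dot z|\le H+2\lambda(P+Q). \tag{5}$$

The first inequality in (4), together with (5), gives

$$\Delta\ge f(z(0))-f(z(T))=\int_0^T\langle g,w+e\rangle\ge P-Q-H-2\lambda(P+Q).$$

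Equivalently, $\kappa(P+Q)\le\Delta+H+2Q$. Now use the second inequality in (4), then (5), then $Q\le\sqrt{A_TD}$:

$$A_T\le H+2(P+Q)\le\frac{2(\Delta+2H)}\kappa+\frac4\kappa\sqrt{A_TD}\le\frac{2(\Delta+2H)}\kappa+\frac{A_T}2+\frac{8D}{\kappa^2}.$$

Since $A_T<\infty$, we may rearrange and let $T\to\infty$. ∎

**Proof of Theorem 1(a).** Replace $\xi_n$ by $0$ for $n\ge N$, keeping the same schedule. This leaves $X_0,\dots,X_N$ unchanged. Lemma 4 applies, with $\mathbb ES\le4\sigma^2\sum_{n<N}\alpha_n^2$ and $L\bar\ell\le1/2$.

Since $L\alpha_n\le1/2$, for $t\in(t_n,t_{n+1})$ we have

$$|\nabla f(X_n)|\le|g(t)|+L\alpha_n|\dot z(t)|+L|q_n|\le\tfrac32\max(|g(t)|,|w(t)|)+\tfrac12|e_n|+L|q_n|.$$

Square this and integrate. By (3), the sum $\sum_{n<N}\alpha_n|\nabla f(X_n)|^2$ is at most an absolute constant times $A+LS$. Lemma 5 with $n_0=0$ gives $A\le4\Delta/\kappa+240LS/\kappa^2$. Taking expectations finishes the proof. ∎

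**Proof of Theorem 1(b).** On almost every path $S<\infty$, and Lemma 5 applies for some $n_0$ and $\lambda$. Hence $A$ and $D$ are finite, and

$$I:=\int_0^\infty|g||\dot z|\le A+\sqrt{AD}<\infty .$$

The functions $f(z(t))$ and $|g(t)|^2$ have total variation at most $I$ and $2LI$, respectively. Both therefore converge. Since $\int|g|^2<\infty$, we get $g(t)\to0$, and then $\sup_t|g(t)|^2\le2LI$. As $z_n-X_n=q_n\to0$, smoothness gives $\nabla f(X_n)\to0$ and $f(X_n)-f(z_n)\to0$.

If $\ell_n\le c_n$, then $n_0$, $\lambda$ and a bound for $\bar\ell$ can be chosen deterministically. Each $e_n$ is square integrable and $\nabla f$ has linear growth. By induction $z_0,\dots,z_{n_0}$ are square integrable, so $\mathbb EH<\infty$. Lemmas 4 and 5 then give $\mathbb EI<\infty$. Finally,

$$\sup_n|\nabla f(X_n)|^2\le4LI+8L^2S,$$

and dominated convergence applies. ∎

## 5. Proof of Theorem 2

Fix a path on which the hypotheses and the conclusions of Lemma 4 hold. Since $\mathcal X$ is compact, the vectors $v_m=b(z_{s(m)})+e_m$ are bounded, say by $M$.

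**Step 1: apply each update at the time it is requested.** This is the virtual iterate idea of [11, 6, 8]. Put

$$y_n=z_0-\sum_{m:\,s(m)<n}\alpha_mv_m,\qquad\beta_n=\sum_{m:\,s(m)=n}\alpha_m\le\ell_n,\qquad T_n=\sum_{k<n}\beta_k .$$

The sum defining $y_n$ contains every $m<n$, and its other terms are pending at time $n$. Hence $|y_n-z_n|\le M\ell_n$ and $T_n\ge\sum_{m<n}\alpha_m\to\infty$.

Let $y(t)$ be piecewise linear with $y(T_n)=y_n$. This is consistent, because $\beta_n=0$ implies $y_{n+1}=y_n$. The curve $y$ is $M$-Lipschitz. Put $x(t)=\Pi y(t)$. Since $y_n-Y_n\to0$, it suffices to prove that $x(t)\to\mathcal X^*$.

On a nonempty interval $(T_n,T_{n+1})$ we have $\dot y=-b(z_n)-\bar e_n$, where $\bar e_n=\beta_n^{-1}\sum_{s(m)=n}\alpha_me_m$. On that interval also $|y(t)-z_n|\le2M\ell_n$. Thus

$$\dot y=-\nabla f(x)-\nu,\qquad|\nu(t)|\le|\bar e_n|+2LM\ell_n. \tag{6}$$

By Lemma 4 and $\ell_n\to0$, we have $\nu(t)\to0$.

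**Step 2: the path returns to $\mathcal X^*$.** For $p\in\mathcal X$, standard properties of the projection give

$$F(p,y)\ge\tfrac12|p-\Pi y|^2,\qquad F(\Pi y,y)=0,\qquad\nabla_yF(p,y)=\Pi y-p .$$

The functions $F(p,\cdot)$ are therefore uniformly Lipschitz, and $E(y(t))$ is Lipschitz in $t$. If $p$ attains the minimum defining $E(y(t))$, then $F(p,y(\cdot))$ touches $E(y(\cdot))$ from above at $t$. So their derivatives agree wherever both exist. For almost every $t$ we obtain

$$\frac d{dt}E(y)=\langle x-p,\dot y\rangle\le-\gamma(x)+\operatorname{diam}(\mathcal X)\,|\nu|, \tag{7}$$

where $\gamma(x)=\min_{p\in\mathcal X^*}\langle\nabla f(x),x-p\rangle$.

By VC and compactness, $\gamma$ is bounded below by a positive constant outside each neighbourhood of $\mathcal X^*$. Since $E\ge0$ and $\nu\to0$, inequality (7) forces

$$\liminf_{t\to\infty}\operatorname{dist}(x(t),\mathcal X^*)=0. \tag{8}$$

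**Step 3: conclusion under (R).** Fix $\delta>0$. By (R), the projection of $\{E\ge\delta\}$ stays a positive distance from $\mathcal X^*$. So (7) gives a constant $c>0$ such that $\frac d{dt}E(y)\le-c$ at almost all large times at which $E(y)\ge\delta$. Hence $E(y(t))\le\delta$ for all large $t$. Thus $E(y(t))\to0$, and $\operatorname{dist}(x,\mathcal X^*)^2\le2E(y)$ gives the claim.

**Step 4: conclusion when $\sum\alpha_n\ell_n^2<\infty$.** We first show that $\int|\nu|^2<\infty$. Jensen's inequality gives $\sum\beta_n|\bar e_n|^2\le D$.

Put $\ell_n^-=\ell_n-\beta_n\ge0$. By the definition of the load, $\ell_{n+1}^-=\ell_n-\alpha_n$. Therefore

$$\beta_n\ell_n^2\le\ell_n^3-(\ell_n^-)^3\le(\ell_{n+1}^-)^3-(\ell_n^-)^3+3\alpha_n\ell_n^2 .$$

Summing gives $\sum\beta_n\ell_n^2<\infty$. By (6), $\int|\nu|^2<\infty$.

We now use a version of the Moreau envelope in the unprojected variable. Its use as a Lyapunov function follows the idea of Davis and Drusvyatskiy [12]. Define

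$$\Phi(y)=\min_{p\in\mathcal X}\{f(p)+2LF(p,y)\}.$$

The objective is strongly convex in $p$. Its minimizer $\hat x$ satisfies

$$\hat x=\Pi\big(y-\nabla f(\hat x)/(2L)\big),$$

which shows that $\hat x$ is a $2$-Lipschitz function of $y$. With $x=\Pi y$, the properties of $F$ give

$$f(\hat x)\le\Phi(y)\le f(x). \tag{9}$$

Firm nonexpansiveness of $\Pi$ gives $\langle\nabla f(\hat x),x-\hat x\rangle\ge2L|x-\hat x|^2$. Hence $\langle\nabla f(x),x-\hat x\rangle\ge L|x-\hat x|^2$. Differentiating as in Step 2, we get almost everywhere

$$\frac d{dt}\Phi(y)=-2L\langle x-\hat x,\nabla f(x)+\nu\rangle\le-L^2|x-\hat x|^2+|\nu|^2 .$$

Since $\Phi\ge f^*$, it follows that $\Phi(y(t))$ converges and $\int|x-\hat x|^2<\infty$. The function $x-\hat x$ is Lipschitz in $t$ and square integrable, so it tends to zero. By (9), $f(x(t))$ converges, and by (8) its limit is $f^*$. Compactness gives $x(t)\to\mathcal X^*$. ∎

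## 6. Proof of Theorem 3

### Part (a)

We proceed in rounds. Suppose a round starts at index $k$, with $X_k\ne0$. Take $s(n)=n$ until $|X_n|\le\frac{\lambda-1}2|X_k|$. This happens because $\prod_{n\ge k}(1-L\alpha_n)=0$.

Then take $s(n)=k$ until these further steps have total size at least $\lambda/L$, and end the round. The new iterate has absolute value at least $\frac{\lambda+1}2|X_k|$. So the iterates are unbounded. During the round, $\ell_n\le\lambda/L+2\sup_{m\ge k}\alpha_m$. ∎

### Part (b)

The iterate will circle the rim of a cone. The objective decreases very slowly along the rim, except on one short uphill arc. A small amount of stale gradient, taken from elsewhere on the rim, carries the iterate across that arc.

Multiplying $f$ by a constant and dividing the steps by it changes neither the iterates nor $L\ell_n$. So it suffices to treat one absolute value $L=L_0$. Let $\delta>0$ be small. All $O(\cdot)$ constants below are absolute.

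**The problem.** Let

$$\mathcal X=\{(u,h)\in\mathbb R^2\times\mathbb R:\ |u|\le h\le1\}.$$

Fix a smooth function $\omega$ supported in $(-\frac12,\frac12)$ with integral $1$. Define a smooth $2\pi$-periodic function $\psi$ by $\psi(0)=0$ and

$$\psi'(\theta)=-\delta^2+2\pi\delta\,\omega(\theta/\delta),\qquad|\theta|\le\pi .$$

The right side has integral zero, and $\|\psi\|_{C^2}=O(1)$. In polar coordinates on $\mathbb R^2$, put

$$\varphi=\chi(r)\big(c_0+\psi(\theta)+(1-r)\sin\theta\big).$$

Here $\chi\ge0$ is a fixed smooth cutoff, supported in $(\frac12,\frac32)$ and equal to $1$ near $1$. The absolute constant $c_0$ is chosen so that $\varphi\ge0$.

Set $\bar r=4\exp(2/\delta^2)$ and $\eta=\delta^4/(2\pi\bar r)$. Define

$$f(u,h)=(3h^2-2h^3)\,\varphi(u/h)+\eta h,$$

with the first term equal to zero for $h\le0$.

For $j\le2$, derivatives of order $j$ of $(u,h)\mapsto\varphi(u/h)$ are $O(h^{-j})$. For $0<h\le1$, the first term of $f$ thus has gradient $O(h)$ and Hessian $O(1)$. Hence $\nabla f$ is $L_0$-Lipschitz on $\mathcal X$, with $L_0$ independent of $\delta$.

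On $\mathcal X$ we have $f\ge\eta h$, so $\mathcal X^*=\{0\}$. For $x=(u,h)\in\mathcal X\setminus\{0\}$,

$$\langle\nabla f(x),x\rangle=6h^2(1-h)\varphi(u/h)+\eta h>0 .$$

So the problem is VC. If $x=\Pi Y$ has $h<1$, then $tx\in\mathcal X$ for all $t$ near $1$. This gives $\langle Y-x,x\rangle=0$ and $E(Y)=|x|^2/2$. So (R) holds.

**The vector field.** Write $Y\in\mathbb R^3$ in cylindrical coordinates $(r,\theta,\zeta)$, with planar unit vectors $\mathbf e_r,\mathbf e_\theta$. If $r\ge1$ and $\zeta\ge1$, then $\Pi Y=(\mathbf e_r,1)$. Indeed, this point is the projection onto the larger set $\{|u|\le1,\ h\le1\}$, and it belongs to $\mathcal X$.

If also $\delta\le\theta\le2\pi-\delta$, differentiating $f$ gives

$$-b(Y)=\big(\sin\theta\,\mathbf e_r+\delta^2\mathbf e_\theta,\ -\sin\theta-\eta\big). \tag{10}$$

**An ideal round.** Start at any point $(r_0,\theta_0,\zeta_0)$ of

$$\mathcal Q=\{2\le r\le4,\ \ \delta\le\theta\le3\delta,\ \ \zeta\ge\bar r+2\}.$$

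First follow $\dot Y=-b(Y)$ until $\theta=2\pi-\theta_0$. By (10),

$$\dot r=\sin\theta,\qquad\dot\theta=\delta^2/r,\qquad\dot\zeta=-\dot r-\eta .$$

Thus $r=r_0\exp\big((\cos\theta_0-\cos\theta)/\delta^2\big)\in[r_0,\bar r]$. This phase lasts a time $T\le2\pi\bar r/\delta^2$, so $\eta T\le\delta^2$. Throughout it $\zeta\ge\zeta_0-\bar r\ge2$, so (10) remains valid. The phase ends with $r=r_0$, at the point with Cartesian coordinates

$$(r_0,\,-r_0\theta_0,\,\zeta_0)+O(\delta^2).$$

During this phase, record the velocity at $\theta=5\pi/4$ if $r_0\le3$, and at $\theta=7\pi/4$ otherwise. By (10), the recorded velocity is

$$\big(\pm\tfrac12,\ \tfrac12,\ \tfrac1{\sqrt2}\big)+O(\delta^2),$$

with the plus sign exactly when $r_0\le3$.

Now move with the recorded velocity for the time $\mu=2r_0(\theta_0+2\delta)\in[12\delta,40\delta]$. The endpoint has Cartesian coordinates

$$\big(r_0\pm\mu/2,\ \ 2r_0\delta,\ \ \zeta_0+\mu/\sqrt2\big)+O(\delta^2).$$

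For small $\delta$, it therefore satisfies

$$2+5\delta\le r\le4-5\delta,\qquad|\theta-2\delta|\le\delta/2,\qquad\zeta\ge\zeta_0+8\delta .$$

So the round ends inside $\mathcal Q$, with a margin independent of the starting point. The whole round lies in $\{r\ge\frac32,\ \zeta\ge\frac32\}$.

**The discrete schedule.** Let $\bar\alpha=\sup_{n\ge n_0}\alpha_n$, and suppose $Y_k\in\mathcal Q$ for some $k\ge n_0$. We imitate the ideal round that starts at $Y_k$.

Take $s(n)=n$ until the accumulated step size reaches $T$. Let $j$ be the first index at which the accumulated step size reaches the time at which the ideal round records its velocity. Then take $s(n)=j$ until the further accumulated step size reaches $\mu$.

The first phase is Euler's scheme for the bounded Lipschitz field $-b$, over a time at most $2\pi\bar r/\delta^2+\bar\alpha$. By Gronwall's inequality, its error is at most $C_\delta\bar\alpha$ for $\bar\alpha\le1$, uniformly over starting points in $\mathcal Q$. After enlarging $C_\delta$, the same bound holds for the recorded velocity, the second phase and the endpoint.

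Choose $n_0$ so large that this error is below the margins above. Then the discrete round stays in $\{r\ge1,\ \zeta\ge1\}$ and ends in $\mathcal Q$. It can therefore be repeated forever.

To start, take $s(n)=0$ for $n<n_0$, and fix $Y^\dagger\in\mathcal Q$. By Brouwer's theorem, the bounded continuous map $Y\mapsto Y^\dagger+(\sum_{n<n_0}\alpha_n)\,b(Y)$ has a fixed point. Take it as $Y_0$. Then $Y_{n_0}=Y^\dagger$.

For all $n\ge n_0$, the iterate $X_n$ lies on the rim, so $|X_n|=\sqrt2$. In a round starting at index $k$, we have $\ell_n\le40\delta+2\sup_{m\ge k}\alpha_m$. Hence $\limsup L_0\ell_n\le40L_0\delta$, which is at most $\lambda$ for small $\delta$. ∎

## 7. What remains open

The optimal constant in Theorem 1(b) lies in $[1/2,1]$, and I have not determined it. I also do not know whether Theorem 2 holds under $\ell_n\to0$ with neither of its two alternative hypotheses. As in [1], the noise is assumed to be a martingale difference sequence in the order of arrival, so delays that bias the sampled gradients are not covered.
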